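\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}


\begin{document}

\title[Pattern Sturmian Toeplitz Potentials]{An Elementary Approach to
Schr\"odinger Operators With Pattern Sturmian Toeplitz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik, Liu, and Qu that a discrete
Schr\"odinger operator with a pattern Sturmian Toeplitz potential has purely
singular continuous spectrum of Lebesgue measure zero. The proof uses neither
Kotani theory nor any ergodic theorem. Zero measure follows from a doubling
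inequality for the Lyapunov exponents of periodic approximants, together with
weak compactness in the Hardy space $H^2$. Eigenvalues are excluded by a single
induction over the scales of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Sturmian sequences are the recurrent aperiodic sequences with the fewest
subwords of each length, and they are the standard models of one-dimensional
quasicrystals. When such a sequence $V:\Z\to\R$ is the potential of the
operator
\begin{equation}\label{e.oper}
[Hu](n)=u(n+1)+u(n-1)+V(n)u(n)
\end{equation}
in $\ell^2(\Z)$, the spectrum is a Lebesgue null set \cite{BIST89} and there
are no eigenvalues \cite{DKL00}.

Kamae and Zamboni \cite{KZ02} proposed counting patterns on arbitrary finite
sets of sites, rather than on intervals. Let $p^*(n)$ be the largest number of
patterns that the translates of $V$ display on a set of $n$ sites. A recurrent
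aperiodic sequence has $p^*(n)\ge 2n$, and it is called \emph{pattern Sturmian}
if equality holds for all $n$. Damanik, Liu, and Qu \cite{DLQ15} conjectured
that the two spectral statements above extend to all pattern Sturmian
potentials, and their main theorem treats those that are Toeplitz sequences. By
the classification of Le, Pavlov, and Schlortt \cite{LPS25}, what remains of
the conjecture concerns codings of circle rotations; see \cite{HP26} for recent
progress there.

The purpose of this note is to give a simpler proof of the Toeplitz case. As in
\cite{DLQ15}, we start from the combinatorial description of these sequences
found in \cite{GKTX06}. From there on we need only linear algebra, basic facts
about self-adjoint operators, and the existence of boundary values for
functions in $H^2$. The theorem, a comparison with earlier arguments, and the
proof are in Section~\ref{s.toeplitz}.

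\section{Pattern Sturmian Toeplitz Sequences}\label{s.toeplitz}

We prove the following result, which is \cite[Theorem~3.1]{DLQ15}.

\begin{theorem}\label{t.main}
Let $V$ be a pattern Sturmian Toeplitz sequence, or any element of the subshift
generated by one. Then the spectrum of the operator \eqref{e.oper} has Lebesgue
measure zero, and all of its spectral measures are purely singular continuous.
\end{theorem}

Zero-measure spectrum was shown for the period doubling potential in
\cite{BBG91} and for simple Toeplitz potentials in \cite{LQ11}. In \cite{DLQ15}
and \cite{DFG22} it is deduced from Boshernitzan's condition by means of
\cite{DL06}, while \cite{GLNS19} obtains it from leading sequences. To our
knowledge, all earlier proofs that work at every coupling show that the
Lyapunov exponent vanishes on the spectrum, and then appeal to Kotani's theorem
on potentials taking finitely many values \cite{K89}.

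The new part of this note is a direct argument that replaces both of these
steps. We integrate the Lyapunov exponents of the periodic approximants over
the spectrum, without dividing by the period. These integrals are bounded, and
they essentially double every two scales, so they tend to zero. It follows that
at almost every point of the spectrum, some complex number is equidistant from
three distinct real numbers, which is absurd. The final contradiction is in the
spirit of \cite{K89}. Weak convergence of logarithms of Herglotz functions,
which is our analytic tool, is familiar from the theory of reflectionless
operators; compare \cite{PR08,R11}.

For the absence of eigenvalues we use Gordon's method \cite{G76}, in the
two-block form of S\"ut\H{o} \cite{S87} and the three-block form of Delyon and
Petritis \cite{DP86}. These were combined for period doubling in \cite{D01},
and in \cite{DLQ15} through a nested case analysis. That analysis passes from
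two adjacent equal blocks to three, which can fail when the ratio of
consecutive periods is $3$. Damanik, Fillman, and Gohlke \cite{DFG22} noted
that the two Gordon lemmas handle only most simple Toeplitz subshifts over two
letters. Using also the trace map, they excluded eigenvalues for all of them,
even with a commensurate periodic background. Our induction includes the
exceptional case, but we claim no priority for its treatment.

\subsection{Weak Convergence of Boundary Values}

Write $\C_+$ for the open upper half-plane. The next lemma is standard; the
facts about $H^2$ used in it can be found in \cite{Du70}.

\begin{lemma}\label{l.hardy}
Let $g,g_1,g_2,\ldots$ be analytic in $\C_+$. Suppose that $|\im g_k|\le C$ for
all $k$, and that $g_k\to g$ pointwise on a non-empty open set. Then these
functions have finite nontangential boundary values almost everywhere on $\R$,
and $g_k\to g$ weakly in $L^2(S)$ for every compact $S\subset\R$.
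\end{lemma}

\begin{proof}
Transfer the functions to the unit disk by a M\"obius map that sends a point of
the open set to $0$. If $g_k(\zeta)=\sum_m c_m\zeta^m$, then Parseval's
identity for $\im g_k$ on the circles $|\zeta|=r<1$ gives
$\sum_{m\ge1}|c_m|^2\le 2C^2$. As $g_k(0)$ converges, $(g_k)$ is bounded in the
Hilbert space $H^2$. Point evaluations are continuous on $H^2$, so every weak
limit point agrees with $g$ on an open set and therefore equals $g$. Thus
$g_k\to g$ weakly in $H^2$. Taking boundary values embeds $H^2$ isometrically
in $L^2$ of the circle, and on $S$ the pullback of arc length is comparable to
Lebesgue measure.
\end{proof}

\subsection{Toeplitz Potentials and Their Transfer Matrices}

As in \cite{DLQ15}, a \emph{Toeplitz sequence} is an aperiodic sequence built
in stages, each of which fills the sites still empty with a periodic pattern
having one hole per period. If one site is never filled, it receives a letter
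that is used at infinitely many stages. A Toeplitz sequence over two letters is
\emph{simple} if each stage uses only one letter. We quote the following
description from \cite[Theorem~2]{GKTX06}.

\begin{prop}\label{p.gktx}
Up to a shift, every pattern Sturmian Toeplitz sequence is the image of a
simple Toeplitz sequence over two letters $a\ne b$ under a substitution
$a\mapsto\varpi a$, $b\mapsto\varpi b$, where $\varpi$ is a finite, possibly
empty, word.
\end{prop}

By merging consecutive stages that use the same letter, we may assume that the
letters $a_0,a_1,\ldots$ used at successive stages alternate between $a$ and
$b$. Hence there are arithmetic progressions $D_0\supset D_1\supset\cdots$,
where $D_k=r_k+\ell_k\Z$ and $n_k:=\ell_{k+1}/\ell_k\ge2$, such that
\begin{itemize}
\item[(T1)] $V$ is $\ell_0$-periodic on $\Z\setminus D_0$ and takes values in
$\{a,b\}$ on $D_0$;
\item[(T2)] $V=a_k$ on $D_k\setminus D_{k+1}$ for every $k\ge0$.
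\end{itemize}
This form is preserved under translations. It is also preserved under pointwise
limits of translates, as one sees by passing to a subsequence along which each
$r_k \bmod \ell_k$ is eventually constant. So it holds throughout the subshift,
and it is immaterial that \cite{GKTX06} works with one-sided sequences. From
now on we assume only (T1) and (T2), with real numbers $a\neq b$, and we take
$k\ge1$.

Between any two consecutive points of $D_k$, the potential spells the same word
$p_k$ of length $\ell_k-1$, and
\begin{equation}\label{e.words}
p_{k+1}=(p_ka_k)^{n_k-1}p_k .
\end{equation}
Let $J_k$ be the restriction of $H$ to the sites between two such points. Put
$P_k(z)=\det(z-J_k)$, and let $Q_k(z)$ and $R_k(z)$ be the same determinant
with the first, respectively the last, row and column removed (an empty
determinant equals $1$). The transfer matrix across $p_k$ has determinant one
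and the familiar form
$$
M_k(z)=\begin{pmatrix}P_k&-Q_k\\ R_k&*\end{pmatrix}.
$$
For $v\in\R$, the transfer matrix across the word $p_kv$ and its trace are
therefore
\begin{gather}
B_k(z,v)=\begin{pmatrix}z-v&-1\\1&0\end{pmatrix}M_k(z)
=\begin{pmatrix}(z-v)P_k-R_k&*\\P_k&-Q_k\end{pmatrix},\label{e.B}\\
\tau_k(z,v)=\tr B_k(z,v)=(z-v)P_k(z)-Q_k(z)-R_k(z).\label{e.tau}
\end{gather}
Let $\gamma_k(z,v)\ge0$ be the logarithm of the spectral radius of $B_k(z,v)$.
It is continuous in $z\in\C$, and for real $E$,
\begin{equation}\label{e.arcosh}
\gamma_k(E,v)=\arcosh\max\big\{1,\tfrac12|\tau_k(E,v)|\big\}.
\end{equation}
By \eqref{e.words},
\begin{equation}\label{e.power}
B_{k+1}(z,a_k)=B_k(z,a_k)^{n_k},\qquad
\gamma_{k+1}(z,a_k)=n_k\gamma_k(z,a_k).
\end{equation}

The next statement is a version of the trace bounds in \cite{LQ11,DLQ15}. We
obtain it by eliminating the sites outside $D_k$. This is the Schur complement
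method known as spectral decimation; see, for example, \cite{MT03}.

\begin{prop}\label{p.traces}
If $E\in\sigma(H)$ and $P_k(E)\ne0$, then
$\min\{\gamma_k(E,a),\gamma_k(E,b)\}=0$.
\end{prop}

\begin{proof}
Suppose that $(H-E)u$ vanishes outside $D_k$, and let $h\in D_k$. Applying
$M_k(E)$ to $(u(h+1),u(h))^T$ and $M_k(E)^{-1}$ to $(u(h),u(h-1))^T$ gives
$$
u(h+\ell_k)=P_ku(h+1)-Q_ku(h),\qquad u(h-\ell_k)=P_ku(h-1)-R_ku(h).
$$
Adding these, we find
\begin{equation}\label{e.decimate}
u(h+\ell_k)+u(h-\ell_k)-\tau_k(E,V(h))\,u(h)=P_k(E)\,[(H-E)u](h).
\end{equation}

Assume now that $P_k(E)\neq0$, $|\tau_k(E,a)|>2$, and $|\tau_k(E,b)|>2$. We
show that $(H-E)u=f$ has a solution in $\ell^2(\Z)$ for every $f\in\ell^2(\Z)$.
Since $H$ is self-adjoint, this gives $E\notin\sigma(H)$.

The matrix $J_k-E$ is invertible. So for any prescribed $u|_{D_k}\in\ell^2(D_k)$
we can solve the equation outside $D_k$, block by block, with $u\in\ell^2(\Z)$.
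Doing this with $u|_{D_k}=0$ and subtracting, we reduce to the case where $f$
is supported in $D_k$. By \eqref{e.decimate}, it then suffices to choose
$u|_{D_k}$ so that the left-hand side of \eqref{e.decimate} equals
$P_k(E)f(h)$ for all $h\in D_k$. This is possible because that side defines an
invertible operator on $\ell^2(D_k)$: the sum of the two shifts has norm $2$,
and the diagonal part has an inverse of norm less than $1/2$.
\end{proof}

\subsection{Zero Measure Spectrum}

We first determine how $\gamma_k(E,v)$ depends on $v$ when $k$ is large.

\begin{lemma}\label{l.limit}
There is a measurable function $F:\R\to\C$ such that, for every $v\in\R$ and
every compact $S\subset\R$,
$$
\gamma_k(\cdot,v)-\log|P_k|\longrightarrow\log|F-v|
\qquad\text{weakly in }L^2(S).
$$
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be the first and last coordinate vectors for $J_k$. By
\eqref{e.tau} and Cramer's rule, $\tau_k(z,v)=P_k(z)(F_k(z)-v)$, where
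$$
F_k(z)=z+\langle e,(J_k-z)^{-1}e\rangle+\langle e',(J_k-z)^{-1}e'\rangle .
$$
In particular, $\im F_k(z)\ge\im z$ on $\C_+$. By \eqref{e.words}, $p_k$ is
both a prefix and a suffix of $p_{k+1}$. Hence each of the moments
$\langle e,J_k^me\rangle$ and $\langle e',J_k^me'\rangle$ is eventually
constant in $k$. Since $\|J_k\|\le\|H\|$, the corresponding spectral measures
converge weakly. Thus $F_k$ converges on $\C_+$ to an analytic function $F$
with $\im F(z)\ge\im z$.

Fix $v$ and let $z\in\C_+$. The matrix $B_k(z,v)$ has no eigenvalue of the form
$e^{i\theta}$ with $\theta\in\R$. Otherwise $z$ would be an eigenvalue of a
Hermitian matrix, namely the Schr\"odinger operator with periodic potential
$(p_kv)^\infty$ acting on the sequences with $u(n+\ell_k)=e^{i\theta}u(n)$. So
the eigenvalues of $B_k(z,v)$ are $\mu_k(z)^{\pm1}$, where $\mu_k$ is analytic
in $\C_+$ and $|\mu_k|<1$. Using principal branches, set
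$$
g_k=\log(F_k-v)-\log(1+\mu_k^2).
$$
Then $|\im g_k|\le3\pi/2$. From $P_k(F_k-v)=\mu_k^{-1}(1+\mu_k^2)$ we get
$$
\re g_k=\gamma_k(\cdot,v)-\log|P_k| ,
$$
and by continuity this also holds for the boundary values, away from the zeros
of $P_k$.

The zeros of $P_k$ are real, so $|\tau_k(z,v)|\ge(\im z)^{\ell_k}$. For
$\im z>1$ it follows that $\mu_k(z)\to0$, and hence that
$g_k(z)\to\log(F(z)-v)$. Now apply Lemma~\ref{l.hardy} and take real parts. The
function in the statement is the boundary value of $F$, which is finite almost
everywhere because that of $\log(F-v)$ is.
\end{proof}

\begin{prop}\label{p.measure}
The set $\Sigma=\sigma(H)$ has Lebesgue measure zero.
\end{prop}

\begin{proof}
Put $I_k(v)=\int_\Sigma\gamma_k(E,v)\,dE\ge0$. By Lemma~\ref{l.limit}, for all
$v\in\R$,
\begin{equation}\label{e.diff}
\gamma_k(\cdot,v)-\gamma_k(\cdot,a)\longrightarrow\log|F-v|-\log|F-a|
\qquad\text{weakly in }L^2(\Sigma).
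\end{equation}
We draw two consequences from the case $v=b$. First, weakly convergent
sequences are bounded, so Proposition~\ref{p.traces} shows that
$$
I_k(a)+I_k(b)=\int_\Sigma|\gamma_k(E,b)-\gamma_k(E,a)|\,dE
$$
is bounded. Second, $I_k(b)-I_k(a)$ converges, so
\begin{equation}\label{e.increments}
I_{k+1}(b)-I_k(b)=I_{k+1}(a)-I_k(a)+o(1).
\end{equation}

Let $v\in\{a,b\}$. If $a_k=v$, then $I_{k+1}(v)\ge2I_k(v)$ by \eqref{e.power}.
If $a_k\ne v$, then the same inequality for the other letter and
\eqref{e.increments} give $I_{k+1}(v)\ge I_k(v)-o(1)$. The two cases alternate,
so
$$
I_{k+2}(v)\ge2I_k(v)-o(1).
$$
The finite number $L=\limsup_k I_k(v)$ thus obeys $L\ge2L$. Hence
$I_k(a)\to0$ and $I_k(b)\to0$.

Now let $c=(a+b)/2$. Since $\tau_k$ is affine in $v$, \eqref{e.arcosh} gives
$\gamma_k(E,c)\le\max\{\gamma_k(E,a),\gamma_k(E,b)\}$, so $I_k(c)\to0$ as well.
For $v=b$ and $v=c$, the left-hand side of \eqref{e.diff} therefore tends to
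zero in $L^1(\Sigma)$. We conclude that
$$
|F(E)-a|=|F(E)-b|=|F(E)-c|\qquad\text{for almost every }E\in\Sigma .
$$
No point of the plane is equidistant from three distinct collinear points, so
$\Sigma$ is a null set.
\end{proof}

\subsection{Absence of Point Spectrum}

Both Gordon lemmas are contained in the following identity.

\begin{lemma}\label{l.gordon}
Suppose that $Hu=Eu$, that $h\in D_k$, and that $V(h)=V(h+\ell_k)=v$. Then, for
$h\le n<h+\ell_k$,
$$
u(n+\ell_k)+u(n-\ell_k)=\tau_k(E,v)\,u(n).
$$
\end{lemma}

\begin{proof}
On the open interval $(n-\ell_k,n+\ell_k)$, the potential agrees with a
translate of $(p_kv)^\infty$. So on the closed interval, $u$ agrees with a
solution of the corresponding periodic equation. The transfer matrix $B$ of
that equation over any full period has determinant $1$ and trace $\tau_k(E,v)$.
Hence $B+B^{-1}=\tau_k(E,v)I$, which gives the claim.
\end{proof}

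\begin{prop}\label{p.eigen}
The operator $H$ has no eigenvalues.
\end{prop}

\begin{proof}
Suppose that $Hu=Eu$ with $0\ne u\in\ell^2(\Z)$. After translating and
rescaling, we may assume that $u(0)=1$. Fix $K\ge1$ such that $|u(n)|\le1/4$
for $|n|\ge\ell_K$, and write
$$
x_k=\tau_k(E,a_k),\qquad y_k=\tau_k(E,a_{k+1}).
$$

\textit{Step 1: $P_k(E)\ne0$ for all $k$, and $|x_{k_0}|\le2$ for some
$k_0\ge K$.} If $P_k(E)=0$, then by \eqref{e.B} the matrices $B_k(E,a)$ and
$B_k(E,b)$ are upper triangular with the same diagonal. So $(u(h))_{h\in D_k}$
is a two-sided geometric sequence, and it vanishes because it is
square-summable. The same then holds for $(u(h+1))_{h\in D_k}$, which gives the
contradiction $u=0$. We may therefore apply Proposition~\ref{p.traces} at level
$K+1$. By \eqref{e.power}, it shows that $\gamma_{K+1}(E,a_{K+1})=0$ or
$\gamma_K(E,a_K)=0$. Thus $k_0=K+1$ or $k_0=K$ will do.

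\textit{Step 2: For all $k>k_0$, we have $n_k=3$ and
$x_k=u(\ell_k)+u(-\ell_k)$.} Suppose that $k\ge K$ and $|x_k|\le2$, and let
$h_{-1}<h_0\le0<h_1<h_2$ be consecutive points of $D_k$. If
$V(h_1)=V(h_2)=a_k$, then Lemma~\ref{l.gordon} with $n=\ell_k$ gives
$$
1=|u(0)|=|x_ku(\ell_k)-u(2\ell_k)|\le3/4,
$$
which is false. Taking $n=-\ell_k$ rules out $V(h_{-1})=V(h_0)=a_k$ in the same
way. Hence
$$
V(h_i)=V(h_j)=a_{k+1}\qquad\text{for some }i\in\{-1,0\},\ j\in\{1,2\}.
$$
By (T2), both $h_i$ and $h_j$ lie in $D_{k+1}$, so $n_k$ divides $j-i$. Since
$n_k\ge2$ and $j-i\le3$, we have $n_k=j-i$. Thus $h_i\le0<h_j$ are consecutive
points of $D_{k+1}$, and both carry the letter $a_{k+1}$.
Lemma~\ref{l.gordon}, at level $k+1$ and with $n=0$, now gives
$$
x_{k+1}=u(\ell_{k+1})+u(-\ell_{k+1}).
$$
In particular $|x_{k+1}|\le1/2$, so by induction the argument applies to every
$k\ge k_0$. When $k>k_0$, the preceding level has shown that
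$V(h_0)=V(h_1)=a_k$. This forces $i=-1$ and $j=2$, that is, $n_k=3$.

\textit{Step 3: The contradiction.} Let $k>k_0$. By \eqref{e.power} and the
Cayley--Hamilton theorem,
$$
B_{k+1}(E,a_k)=B_k(E,a_k)^3=(x_k^2-1)B_k(E,a_k)-x_kI .
$$
Comparing lower left entries and traces, and using $a_{k+2}=a_k$, we obtain
$$
P_{k+1}(E)=(x_k^2-1)P_k(E),\qquad y_{k+1}=x_k^3-3x_k .
$$
By Step~2, $|x_k|\le1/2$ and $\sum_kx_k^2<\infty$. The first identity and
Step~1 then show that $|P_k(E)|$ has a positive limit. The second identity
shows that $y_k\to0$. But by \eqref{e.tau}, this implies
$|a-b|\,|P_k(E)|=|x_k-y_k|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The potential satisfies (T1) and (T2). By Proposition~\ref{p.measure}, the
spectrum is a null set, so every spectral measure is singular. By
Proposition~\ref{p.eigen}, no spectral measure has an atom.
\end{proof}

\end{document}
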